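\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\geod}{\mathrm{geod}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Volr}{\mathrm{Vol}_R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\bar\alpha}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}
\title[Sharp convexity of the renormalized volume]{Sharp convexity of the renormalized volume at the totally geodesic metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hessian of the renormalized volume, at a hyperbolic metric whose convex core has totally geodesic boundary $\Sigma$, is shown to be at least $(\frac{3}{2\pi}|\chi(\Sigma)|+44)^{-1}$ times the Weil-Petersson metric when $\Sigma$ is compact. If cusps of rank $1$ are allowed, $\frac3{2\pi}$ must be replaced by $\frac3\pi$. Both coefficients are optimal. For large $|\chi(\Sigma)|$, the least eigenvalue of the Hessian is minimized only by manifolds triangulated with a single edge. These results come from a formula for the least eigenvalue in terms of the shortest orthogeodesic and the thinnest cusp, with a universal cubic error term.
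\end{abstract}
\maketitle

\section{Introduction}

The renormalized volume $\Volr$ assigns a finite number to a geometrically finite hyperbolic $3$-manifold of infinite volume. We refer to Takhtajan and Teo \cite{TT} and Krasnov and Schlenker \cite{KS} for the convex co-compact case, and to Guillarmou, Moroianu and Rochon \cite{GM,GMR} for manifolds with cusps. This paper measures how convex $\Volr$ is at its critical point.

Our setting is the following.
\begin{quote}
\emph{$(X,g_\geod)$ is an oriented geometrically finite hyperbolic $3$-manifold of infinite volume, whose convex core $K$ has non-empty interior and totally geodesic boundary $\Sigma$.}
\end{quote}
Cusps of both ranks are allowed. The surface $\Sigma$ may be disconnected, and it is compact exactly when there are no cusps of rank $1$. Its Euler characteristic $\chi=2\chi(K)$ is even and negative. The quasiconformal deformations of $g_\geod$ are parametrized by the Teichm\"uller space $\cT_\Sigma$, which we assume is not a point. We normalize the Weil-Petersson metric by $\|\mu\|^2=\int_\Sigma|\mu|^2d\vol$ on harmonic Beltrami differentials, and we study the least eigenvalue
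\[
c(X):=\min_{\|\mu\|=1}\Hess_{g_\geod}\Volr(\mu,\mu).
\]

Moroianu \cite{Mo} proved that $c(X)>0$ when $\Sigma$ is compact. Vargas Pallete \cite{VP} proved it independently, allowing cusps of rank $1$. He expressed the Hessian through the derivative of Thurston's skinning map and applied the contraction theorem of McMullen \cite{Mc}, whose constant depends only on the topology of $\Sigma$ but is not effective (see \cite{BBB2}). The effective version due to Cremaschi and Dello Schiavo \cite{CD} gives a gap which involves the systole of $\Sigma$ and is doubly exponentially small in $\chi^2$.

For convex co-compact $X$ much is also known globally. Bridgeman, Brock and Bromberg \cite{BBB1} showed that $g_\geod$ is the absolute minimum, and Bridgeman, Bromberg and Vargas Pallete \cite{BBV} that it attracts every line of the downward gradient flow. On the other hand, the gradient of $\Volr$ is not bounded away from zero outside a ball around $g_\geod$ \cite[Section 1.1]{BBB2}. This rules out convexity along all Weil-Petersson geodesics. We look instead for the best lower bound on $c(X)$.

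\begin{theorem}\label{main}
If $X$ has no cusps of rank $1$, then
\[
c(X)\geq\Big(\frac{3}{2\pi}|\chi|+44\Big)^{-1}.
\]
In general,
\[
c(X)\geq\Big(\frac{3}{\pi}|\chi|+44\Big)^{-1}.
\]
\end{theorem}

Neither coefficient of $|\chi|$ can be lowered. For every $n\geq2$, Frigerio, Martelli and Petronio \cite{FMP} constructed oriented ideal triangulations with $n$ tetrahedra and only one edge. Any such triangulation yields two manifolds $K$. Realizing the tetrahedra as regular truncated tetrahedra of dihedral angle $\pi/(3n)$ gives a compact $K$ with $\chi=2-2n$. Realizing them as regular ideal octahedra, i.e., with edges of length zero (cf.\ \cite{CFMP}), gives a $K$ with one cusp of rank $1$ and $\chi=-2n$. We call the corresponding $X$ a \emph{tetrahedral}, respectively \emph{octahedral}, \emph{one-edge manifold}.

\begin{theorem}\label{sharp}
For one-edge manifolds made of $n$ pieces,
\[
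2c(X)=\begin{cases}1-e^{-2\pi/(3n)}+O(n^{-3})&\text{in the tetrahedral case,}\\
1-e^{-\pi/(3n)}+O(n^{-3})&\text{in the octahedral case.}\end{cases}
\]
For all sufficiently large $n$, the tetrahedral ones have strictly smaller $c$ than every other manifold with $\chi=2-2n$ and without cusps of rank $1$. Likewise, the octahedral ones have strictly smaller $c$ than every other manifold with $\chi=-2n$.
\end{theorem}

Here and below, implied constants are universal. Thus the optimal constant for given $\chi$ is determined up to $O(|\chi|^{-3})$. We do not decide which one-edge manifold attains it, we do not make the threshold for $n$ explicit, and the number $44$ is not optimal.

Both theorems follow from an estimate for each individual manifold. An \emph{orthogeodesic} is a geodesic arc in $K$ perpendicular to $\Sigma$ at both ends. The horospherical section of $K$ in a cusp of rank $1$ is a flat annulus, and the \emph{modulus} of the cusp is its width divided by its circumference. Let $\eps=\eps(X)$ be the smallest among the numbers $2\ell$ and $2\pi m$, where $\ell$ runs over the lengths of orthogeodesics and $m$ over the moduli of cusps of rank $1$.

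\begin{theorem}\label{geom}
For every $X$,
\begin{align*}
2c(X)\geq\frac{\eps}{1+21\eps},&&2c(X)=1-e^{-\eps}+O(\eps^3).
\end{align*}
If $X$ has no cusps of rank $1$, then moreover all eigenvalues of the Hessian lie between $\frac12(1-e^{-\eps/2})$ and $\frac12(1+e^{-\eps/2})$.
\end{theorem}

In particular, $c$ is bounded away from zero on a family of manifolds if and only if $\eps$ is. The last assertion says that a collar of depth $w$ about $\Sigma$ bounds the derivative of the skinning map at $g_\geod$ by $e^{-2w}$. It is an infinitesimal counterpart of a theorem of Kent and Minsky \cite{KeM}, who bound the diameter of the image by $Ae^{-w}$ for large $w$, with $A$ depending on the topology and the injectivity radius of $\Sigma$.

We start from the formulas of Vargas Pallete and McMullen, and expand the Hessian over pairs of boundary planes in the universal cover. Each term is diagonal in a Fourier basis. The main step is to dominate these terms, mode by mode, by a partition of unity on $\Sigma$, obtained by smoothing the discs of Basmajian's identity \cite{Bas}. To pass from $\eps$ to $\chi$ we use disc packings on $\Sigma$, an idea of Kojima and Miyamoto \cite{KoM,Mi}.

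\section{Pairs of boundary planes}\label{pairs}

Write $X=\Gamma\backslash\bH^3$. Each component $D$ of the domain of discontinuity $\Omega$ is a round disc. Let $h=\rho|dz|^2$ be its hyperbolic metric, $D^*$ the complementary open disc, $\iota_D$ the reflection in $\partial D$, and $P_D\subset\bH^3$ the plane bounded by $\partial D$. The planes $P_D$ bound the universal cover $\widetilde K$. Orthogonal projection identifies $D$ with $P_D$, and $\Gamma\backslash\Omega$ with $\Sigma$.

Let $\cA$ be the set of $\Gamma$-orbits of ordered pairs $\alpha=(D,E)$ of distinct components. Put $\ba=(E,D)$, let $\Gamma_\alpha$ be the stabilizer of the pair, and set
\[
U_\alpha:=\iota_D(E)\subset D.
\]
We have $\ba\neq\alpha$ in $\cA$, since a M\"obius map exchanging $D$ and $E$ is elliptic. As $K$ has finite volume, two components can touch only at the fixed point of a cusp of rank $1$. So there are two kinds of pairs, and we fix a M\"obius coordinate $z$ for each.

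\emph{Orthogeodesics.} The planes $P_D,P_E$ are at distance $\ell>0$ and $\Gamma_\alpha$ is trivial. With $q=e^{-\ell}$,
\begin{align*}
D=\{|z|<1\},&&E=\{|z|>1/q\},&&U_\alpha=\{|z|<q\},&&\eps_\alpha:=2\ell.
\end{align*}
The hyperbolic radius $R$ of $U_\alpha$ satisfies $\sinh R=1/\sinh\ell$. For $\ba$ we use the coordinate $1/(qz)$.

\emph{Cusps.} The discs are tangent and $\Gamma_\alpha$ is generated by $z\mapsto z+1$. With $z=x+iy$ and $m$ the modulus,
\begin{align*}
D=\{y>0\},&&E=\{y<-m\},&&U_\alpha=\{y>m\},&&\eps_\alpha:=2\pi m.
\end{align*}
For $\ba$ we use the coordinate $-z-im$.

For fixed $D$ the sets $\iota_D(E)$ are disjoint. Hence the quotients $\Gamma_\alpha\backslash U_\alpha$, $\alpha\in\cA$, embed disjointly in $\Sigma$. Their areas are $2\pi(\coth\ell-1)$, respectively $1/m$, so the minimum $\eps=\min\eps_\alpha$ is attained and positive.

\section{The Hessian as a sum over pairs}

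Let $Q$ be the space of integrable holomorphic quadratic differentials on $\Sigma$, with the Hermitian product $\langle\phi,\psi\rangle=\int_\Sigma\phi\bar\psi\rho^{-1}dxdy$. For $\phi\in Q$ the pointwise norm $|\phi|_h=|\phi|/\rho$ is bounded. The map $\phi\mapsto\bar\phi/\rho$ is an isometry onto the tangent space to $\cT_\Sigma$.

Let $\phi_E$ be the lift of $\phi$ to $E$, and $\phi_E^*=\overline{\iota_E^*\phi_E}$ its reflection, which is holomorphic on $E^*$. Define an antilinear operator $T:Q\to Q$ by
\[
(T\phi)_D=\sum_{E\neq D}\phi_E^*|_D .
\]
To check convergence at a point of $D$, send this point to $\infty$ and $D^*$ to the unit disc. If $E$ has Euclidean radius $r_E$, then the area densities of $E^*$ and $D$ at $\infty$ have ratio $r_E^2$. Since $\sum r_E^2\leq1$, we get $\sum_E|\phi_E^*|/\rho\leq\sup|\phi|_h$ on $D$.

By \cite{Mc}, $T$ represents the derivative of the skinning map. The next proposition is therefore the formula of \cite{VP}. We recall the proof in our normalization.

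\begin{prop}\label{hess}
For $\mu=\bar\phi/\rho$ we have
$\Hess\Volr(\mu,\mu)=\frac12\left(\|\phi\|^2-\Re\langle T\phi,\phi\rangle\right)$.
\end{prop}
\begin{proof}
At any point of $\cT_\Sigma$, let $S$ be the Schwarzian derivative of the Riemann maps onto the components of the domain of discontinuity, viewed as a quadratic differential on the conformal boundary. The first variation formula \cite{TT,KS,GM}, \cite[Theorem 2]{GMR} states that
\begin{equation}\label{first}
d\Volr(\mu)=\Re\int_\Sigma S\mu\,dxdy.
\end{equation}
Extend $\mu$ by zero to the limit set, and let $w^s$ be the normalized quasiconformal map with Beltrami coefficient $s\mu$. Fix $D$ and let $\mu^*$ be the reflection of $\mu|_D$ to $D^*$. Let $w_s$ preserve $D$ and have coefficient $s\mu$ on $D$ and $s\mu^*$ on $D^*$. Then $w^s\circ w_s^{-1}$ maps $D$ conformally onto $w^s(D)$. Its Schwarzian $S^s$ is $O(s)$ in the hyperbolic sup norm. By the variation and reproducing formulas of Ahlfors and Bers (see \cite{Be}),
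\begin{align*}
\dot S(z)=-\frac6\pi\int_{D^*}\frac{(\mu-\mu^*)(\zeta)}{(\zeta-z)^4}d^2\zeta,&&
\phi_E^*(z)=\frac{12}\pi\int_E\frac{\mu(\zeta)}{(\zeta-z)^4}d^2\zeta,
\end{align*}
where $d^2\zeta$ is Lebesgue measure. The second formula, applied to $\mu^*$ on $D^*$, returns $\phi_D$. Thus $\dot S=\frac12(\phi-T\phi)$. Since $S^0=0$, the claim follows from \eqref{first} by dominated convergence.
\end{proof}

Multiplying $\phi$ by $e^{i\theta}$ multiplies $\langle T\phi,\phi\rangle$ by $e^{-2i\theta}$. The extreme eigenvalues of the Hessian are therefore $\frac12(1\pm\lambda)$, and
\begin{align}\label{lambda}
2c(X)=1-\lambda,&&\lambda:=\max_{\|\phi\|=1}|\langle T\phi,\phi\rangle|.
\end{align}

For $\alpha=(D,E)$ and $k\geq0$, let $e_k$ be the positive multiple of $z^kdz^2$, respectively of $e^{2\pi i(k+1)z}dz^2$, which has $L^2$-norm $1$ on $\Gamma_\alpha\backslash D$. Expand $\phi_D=\sum_ka_{\alpha,k}e_k$, and put
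\begin{align*}
\tau_{\alpha,k}:=q^{k+2},&&\text{respectively}&&\tau_{\alpha,k}:=e^{-2\pi(k+1)m}.
\end{align*}
In both cases $\tau_{\alpha,0}=e^{-\eps_\alpha}$ and $\tau_{\ba,k}=\tau_{\alpha,k}$.

\begin{lemma}\label{expand}
We have
$\displaystyle\langle T\phi,\phi\rangle=\sum_{\alpha\in\cA}\sum_{k\geq0}\tau_{\alpha,k}\,\overline{a_{\alpha,k}\,a_{\ba,k}}$.
\end{lemma}
\begin{proof}
Unfolding the absolutely convergent series gives
\[
\langle T\phi,\phi\rangle=\sum_{\alpha=(D,E)}\int_{\Gamma_\alpha\backslash D}\phi_E^*\,\overline{\phi_D}\,\rho^{-1}dxdy .
\]
Let $w$ be the coordinate of $\ba$. For an orthogeodesic, the reflection of $w^kdw^2$ is $w^{-k-4}dw^2=q^{k+2}z^kdz^2$. For a cusp, the reflection of $e^{2\pi ijw}dw^2$ is $e^{-2\pi ijw}dw^2=e^{-2\pi jm}e^{2\pi ijz}dz^2$. Hence $\phi_E^*=\sum_k\tau_{\alpha,k}\overline{a_{\ba,k}}e_k$. This series converges in $L^1(\Gamma_\alpha\backslash D)$ and $|\phi|_h$ is bounded, so we may integrate term by term.
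\end{proof}

\section{Comparison with a partition of unity}

For $\alpha=(D,E)$ define a function on $D$ by
\[
F_\alpha(z)=\frac1\pi\int_{U_\alpha}\cosh^{-10}\big(\tfrac12\operatorname{dist}(z,\zeta)\big)\,d\vol(\zeta).
\]
When $z$ is the origin of the unit disc, the measure being integrated is $\frac4\pi(1-|\zeta|^2)^3d^2\zeta$, which has mass $1$. By disjointness, $\sum_EF_{(D,E)}\leq1$ on $D$. Each $F_\alpha$ depends only on $|z|$, respectively on $y$. Unfolding and Parseval's identity give
\begin{align}\label{bessel}
\sum_{\alpha,k}b_{\alpha,k}|a_{\alpha,k}|^2\leq\|\phi\|^2,&&
b_{\alpha,k}:=\int_{\Gamma_\alpha\backslash D}F_\alpha|e_k|_h^2\,d\vol.
\end{align}

We want to compare $b_{\alpha,k}$ with $\tau_{\alpha,k}$. Put $u=|z|^2$. The measure $|e_k|_h^2d\vol$ projects to the probability measure proportional to $u^k(1-u)^2du$, respectively to $y^2e^{-4\pi(k+1)y}dy$. Rescaling $u$ by $q$, respectively translating $y$ by $m/2$, shows that
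\begin{align}\label{symbol}
\tau_{\alpha,k}=\int_{\Gamma_\alpha\backslash D}f_\alpha|e_k|_h^2\,d\vol,&&
f_\alpha:=\frac{(q-u)_+^2}{q(1-u)^2},\quad\text{respectively}\quad\Big(1-\frac m{2y}\Big)_+^2 .
\end{align}

\subsection{A single change of sign}
Fix $\alpha$ and write $F,f$ for $F_\alpha,f_\alpha$. Map $D$ to the unit disc so that $z$ goes to $0$. Let $r$ be the Euclidean radius of the image of $U_\alpha$, and $\gamma\in[0,(1-r)^2]$ the squared modulus of its center. Then
\begin{align*}
r=\frac{q(1-u)}{1-q^2u},&&\text{respectively}&&r=\frac y{y+m}.
\end{align*}
The M\"obius invariant $C=(1+r^2-\gamma)/(2r)$ does not depend on $z$. It equals $\cosh\ell$, respectively $1$. With $N=r+r^2-\gamma$, in both cases
\begin{equation}\label{f}
f=\frac{(1+2C-1/r)_+^2}{2+2C}=\frac{N_+^2}{r(1+r+N)} .
\end{equation}
In polar coordinates about the center of the image disc, with $p=1-r^2-\gamma$, we find
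\begin{align}
F&=4\int_0^{r^2}\big[(1-\gamma-v)^3+6\gamma v(1-\gamma-v)\big]dv\notag\\
&=4r^2p(p^2+3r^2\gamma)+r^4(6p^2+4r^2\gamma+4pr^2+r^4)\label{F1}\\
&=1-(1-r^2)^4-12r^2(1-r^2)^2\gamma+6r^2(2-3r^2)\gamma^2-4r^2\gamma^3.\label{F2}
\end{align}
We regard $F$ and $f$ as functions of $r$, with $C$ fixed. Then $d\gamma/dr=-p/r$, and
\begin{equation}\label{dF}
F'=20rp(p^2+3r^2\gamma).
\end{equation}
When $C=1$ we have $\gamma=(1-r)^2$, and this reads $F'=280r^4(1-r)^3$.

\begin{lemma}\label{cross}
For $0<\nu\leq\frac{21}{20}$ there exists $r_0$ such that $F\geq\nu f$ for $r<r_0$ and $F\leq\nu f$ for $r>r_0$.
\end{lemma}
\begin{proof}
The function $f$ vanishes exactly on an initial interval. We show that at each point where $f>0$, either $(F/f)'<0$ or $F/f>\frac{21}{20}$. Then $F/f$ cannot return above $\nu$ after reaching it, which proves the lemma.

\emph{Suppose $r\leq\frac13$ or $r\geq\frac78$.} From $r+\sqrt\gamma\leq1$ we get $p\geq2r\sqrt\gamma$. Hence $6p^2+4r^2\gamma\geq4(p^2+3r^2\gamma)$, and \eqref{F1} gives $F\geq4r^2(p+r^2)(p^2+3r^2\gamma)$. By \eqref{dF} and \eqref{f},
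\begin{align*}
\frac{rF'}F\leq\frac{5p}{p+r^2}\leq5(1-r^2),&&\frac{rf'}f=\frac2N\geq\frac2{r+r^2}.
\end{align*}
The function $(1-r^2)(r+r^2)$ is log-concave on $(0,1)$. It is less than $\frac25$ at $\frac13$ and at $\frac78$, and greater than $\frac25$ at $\frac12$. So it is less than $\frac25$ in the present range, and $(F/f)'<0$.

\emph{Suppose $\frac13\leq r\leq\frac78$.} Here $N\geq3r-1\geq0$ for all $\gamma\in[0,(1-r)^2]$. The values of $F-\frac{21}{20}f$ at the two ends of this interval are
\begin{align*}
H_0(r)=1-(1-r^2)^4-\tfrac{21}{20}r,&&H_1(r)=F_1(r)-\tfrac{21}{20}f_1(r),
\end{align*}
where $F_1=280\int_0^rv^4(1-v)^3dv$ and $f_1=\frac14(3-1/r)^2$.

The function $8r(1-r^2)^3$ is log-concave and exceeds $\frac{21}{20}$ at $\frac13$. So $H_0$ first increases and then decreases. From $H_0(\frac13)>0.025$ and $H_0(\frac78)>0.07$ we get $H_0>0.025$.

We claim that $H_1>0.08$. At the endpoints, $H_1(\frac13)=\frac{577}{6561}$ and $H_1(\frac78)>0.083$. Put
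\begin{align*}
\psi=\frac{F_1'}{f_1'}=\frac{560r^7(1-r)^3}{3r-1},&&\text{so that}&&\frac{\psi'}\psi=\frac{-27r^2+28r-7}{r(1-r)(3r-1)}.
\end{align*}
The set where $\psi'\geq0$ is an interval containing $\frac12$, and $\psi(\frac12)=\frac{35}{32}>\frac{21}{20}$. At an interior local minimum $r_*$ of $H_1$ we have $\psi=\frac{21}{20}$ and $\psi'\geq0$. Hence $r_*<\frac12$, and $F_1-\frac{35}{32}f_1$ decreases on $[r_*,\frac12]$. Therefore
\[
H_1(r_*)\geq F_1(\tfrac12)-\tfrac{35}{32}f_1(\tfrac12)=\tfrac{93}{256}-\tfrac{35}{128}>0.08,
\]
and the claim follows.

Now fix $r$ and let $\gamma=t(1-r)^2$, $t\in[0,1]$. By \eqref{f}, $f$ is convex in $t$, so it lies below its chord. By \eqref{F2}, the chord of $F$ exceeds $F$ by
\begin{align*}
t(1-t)\,r^2(1-r)^4(8+8r-22r^2-4\gamma)\leq t(1-t)\cdot\tfrac{16}{729}\cdot\tfrac{74}9\leq0.181\,t(1-t).
\end{align*}
Thus $F-\frac{21}{20}f\geq0.025(1-t)+0.08t-0.181\,t(1-t)$. This quadratic polynomial has negative discriminant, so it is positive.
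\end{proof}

\subsection{The lowest mode}
Lemma \ref{cross} reduces the comparison of all modes to a single integral.

\begin{prop}\label{modes}
We have $b_{\alpha,0}\geq1-47\eps_\alpha^3$. If $0<\eta\leq\min\{\eps_\alpha,\frac1{12}\}$, then for all $k\geq0$
\begin{align*}
b_{\alpha,k}\geq\nu\,\tau_{\alpha,k},&&\nu:=\min\big\{\tfrac{21}{20},\,e^\eta(1-47\eta^3)\big\}.
\end{align*}
\end{prop}
\begin{proof}
If $W\geq0$ is a non-increasing function of $r$, then Lemma \ref{cross} provides a constant $W_0\geq0$ with $W(F-\nu f)\geq W_0(F-\nu f)$. So if the integral of $F-\nu f$ against some measure is non-negative, it stays non-negative when the measure is multiplied by $W$.

Consider first an orthogeodesic. Since $u^k$ is non-increasing in $r$, it suffices by \eqref{symbol} to treat $k=0$. Fubini's theorem gives $b_{\alpha,0}=\int_0^{q^2}G(v)dv$, where for $|\zeta|^2=v$
\[
G(v)=\frac{12}\pi(1-v)^3\int_{|z|<1}\frac{(1-|z|^2)^7}{|1-\bar z\zeta|^{10}}d^2z
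=\tfrac32(1-v)^3\,{}_2F_1(5,5;9;v).
\]
The last equality comes from expanding $(1-\bar z\zeta)^{-5}$ in a power series. By Euler's transformation, $G=\frac32(1-v)^2\,{}_2F_1(4,4;9;v)$. With $\delta=1-v$, Euler's integral becomes
\begin{align*}
G&=420\,\delta^2\int_0^\infty\frac{t^3\,dt}{(1+t)^5(1+\delta t)^4}\\
&=420\int_0^\infty\big(s+s^{-1}+\delta^{1/2}+\delta^{-1/2}\big)^{-4}\big(1+s\delta^{-1/2}\big)^{-1}\frac{ds}s .
\end{align*}
The first expression shows that $G\leq105\,\delta^2$, and the second that $G$ decreases in $v$. Also $\int_0^1G=1$, because $F=1$ when $q=1$. Hence $\int_0^{e^{-\eta}}G\geq1-35\eta^3$ for every $\eta>0$, which proves the bound on $b_{\alpha,0}$. The ratio $b_{\alpha,0}/\tau_{\alpha,0}$ is the mean of $G$ on $[0,e^{-\eps_\alpha}]$. It is at least the mean on $[0,e^{-\eta}]$, hence at least $\nu$.

Consider now a cusp. For real $j>0$ let $\varpi_j$ be the probability measure $\frac12(4\pi j)^3y^2e^{-4\pi jy}dy$. Then $\int f\,d\varpi_j=e^{-j\eps_\alpha}$ and $\varpi_j(\{y<Y\})\leq(4\pi jY)^3/6$. By \eqref{dF},
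\[
1-\int F\,d\varpi_j=\int_0^1280v^4(1-v)^3\,\varpi_j\Big(\Big\{y<\frac{mv}{1-v}\Big\}\Big)dv
\leq\frac{35}6(2j\eps_\alpha)^3\leq47(j\eps_\alpha)^3 .
\]
The choice $j=1$ gives the bound on $b_{\alpha,0}$. The choice $j=\eta/\eps_\alpha\leq1$ gives $\int(F-\nu f)d\varpi_j\geq0$. The density $d\varpi_{k+1}/d\varpi_j$ is non-increasing in $r$, so the same inequality holds for $\varpi_{k+1}$.
\end{proof}

\section{Manifolds with a deep collar}

When $\eps$ is large we must exploit cancellation between different pairs. We do this by an integration by parts of the type used by Hodgson and Kerckhoff \cite{HK} and in \cite{Mo}. Instead of solving a boundary-value problem we write the deformation explicitly, in the spirit of the visual extension of \cite{Mc2}.

\begin{prop}\label{collar}
If $\Sigma$ is compact, then $\lambda\leq e^{-\eps/2}$.
\end{prop}
\begin{proof}
Let $\|\phi\|=1$ and $B=|\langle T\phi,\phi\rangle|$. In Fermi coordinates about $P_D$ the metric of $\bH^3$ is $dt^2+\cosh^2(t)h$, with $t\to+\infty$ towards $D$. The orientation $(x,y,t)$ does not depend on $D$. View the symmetric tensor
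\[
\omega_D:=e^t\cosh(t)\,\phi_D
\]
as a $1$-form with values in the complexified cotangent bundle. For any function $a(t)$, the symmetry and holomorphy of $\phi_D$ give $d^\nabla(a\phi_D)=(a'-a\tanh t)\,dt\wedge\phi_D$. So $d^\nabla\omega_D=dt\wedge\omega_D$, which means that $\omega_D$ solves
\begin{equation}\label{curl}
d^\nabla\omega=-i*\omega .
\end{equation}
We have $|\omega_D|=4|\phi_D|_h\,v_D$, where $v_D=e^t/(2\cosh t)$ is the visual probability measure of $D$. The derivatives of $\omega_D$ are also bounded by multiples of $v_D$, uniformly in $D$. Hence $\omega:=\sum_D\omega_D$ is a bounded smooth solution of \eqref{curl} on $X$.

Let $\xi,\xi'$ be solutions of \eqref{curl}, and pair their values by the complex bilinear extension of the metric. Then
\begin{align}\label{stokes}
d(\xi\wedge\xi')=0,&&d\Phi(\xi,\xi')=2\langle\xi,\xi'\rangle\,d\vol,&&\text{where }\Phi(\xi,\xi'):=i\,\xi\wedge\overline{\xi'} .
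\end{align}
The shortest orthogeodesic has length $\eps/2$, so the equidistant surfaces $\Sigma_t$, $t>-\eps/4$, are disjointly embedded in $X$. On their union write $\omega=\omega_++\omega'$ with $\omega_+=e^t\cosh(t)\phi$. Then
\begin{align*}
\int_{\Sigma_t}|\omega_+|^2=4e^{2t},&&|\omega'|\leq4e^{-2t}\sup|\phi|_h .
\end{align*}

Since $\omega_+$ is a multiple of $dz$, the form $\Phi(\omega_+,\xi)$ restricts on $\Sigma_t$ to $\langle\omega_+,\xi\rangle$ times the area form. By \eqref{stokes}, $J(t)=\int_{\Sigma_t}\Phi(\omega_+,\omega')$ satisfies $J'=2J$. It is bounded as $t\to\infty$, so $J=0$.

Next, $\int_{\Sigma_t}\omega_+\wedge\omega'$ does not depend on $t$. For $E\neq D$, the tensor $\omega_E$ extends smoothly to $D$ and restricts there to $\frac12\overline{\phi_E^*}$. Indeed, its scalar factor tends to $\frac12$, and the projection to $P_E$ extends to $E^*$ as $\iota_E$. Over a compact fundamental domain in $D$ and for $t\geq0$, $e^{2t}v_E$ is at most a constant times the spherical area of $E$. We may thus let $t\to\infty$ term by term, and we get
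\[
\Big|\int_{\Sigma_t}\omega_+\wedge\omega'\Big|=4\Big|\int_\Sigma\phi\,\overline{T\phi}\,\rho^{-1}dxdy\Big|=4B .
\]
By the Cauchy-Schwarz inequality, $\int_{\Sigma_t}|\omega'|^2\geq4B^2e^{-2t}$.

Apply \eqref{stokes} to $\omega$ on the finite-volume region bounded by $\Sigma_t$, and to $\omega'$ on its complement. The cusps of rank $2$ give no boundary term because $\omega$ is bounded. Using $J=0$,
\[
0\leq\int_{\Sigma_t}\Phi(\omega,\omega)=4e^{2t}-2\int_t^\infty\!\!\int_{\Sigma_s}|\omega'|^2\,ds\leq4e^{2t}-4B^2e^{-2t}.
\]
Thus $B\leq e^{2t}$, and we let $t\to-\eps/4$.
\end{proof}

\section{Proof of Theorem \ref{geom}}

The last assertion is Proposition \ref{collar}. For the first one, apply Proposition \ref{modes} to every $\alpha$ with $\eta=\min\{\eps,\frac1{12}\}$. Lemma \ref{expand} and \eqref{bessel} give
\begin{equation}\label{upper}
|\langle T\phi,\phi\rangle|\leq\sum_{\alpha,k}\tau_{\alpha,k}|a_{\alpha,k}|^2\leq\nu^{-1}\|\phi\|^2 .
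\end{equation}
If $\eps\geq\frac1{12}$, then $\nu=\frac{21}{20}$. If $\eps\leq\frac1{12}$, then
\[
e^\eps(1-47\eps^3)\geq1+\eps-52\eps^3\geq1+\eps(1-5\eps)\geq1+\frac\eps{1+20\eps}.
\]
In both cases $\nu\geq1+\eps/(1+20\eps)$, so $1-\lambda\geq\eps/(1+21\eps)$.

Since $0\leq\lambda\leq1$, the asymptotic formula needs proof only for small $\eps$. Then \eqref{upper} gives $\lambda\leq e^{-\eps}+O(\eps^3)$. For the opposite inequality, fix $\alpha$ with $\eps_\alpha=\eps$. Let $\Theta_\alpha\in Q$ be the Poincar\'e series of the integrable differential $e_0$ under the covering of a component of $\Sigma$ by $\Gamma_\alpha\backslash D$, so that $\langle\phi,\Theta_\alpha\rangle=a_{\alpha,0}(\phi)$. Define $\Theta_\ba$ in the same way.

\begin{lemma}\label{gram}
For $\beta,\beta'\in\{\alpha,\ba\}$ we have $a_{\beta,0}(\Theta_{\beta'})=\delta_{\beta\beta'}+O(\eps^3)$.
\end{lemma}
\begin{proof}
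Work in the coordinate of $\beta=(D,E)$. The lift of $\Theta_{\beta'}$ to $D$ is a sum of copies of $e_0$, one for each lift $U'\subset D$ of $U_{\beta'}$. The lift $U'=U_\beta$ occurs exactly when $\beta=\beta'$, and contributes $1$. The remaining lifts are disjoint from each other and from $U_\beta$.

For an orthogeodesic, $a_{\beta,0}$ is the value at $0$ divided by that of $e_0$. A lift with hyperbolic center $\zeta$ contributes a term of modulus $(1-|\zeta|^2)^2$. Since $|\zeta|>q$, its Euclidean radius is
\[
r_\zeta=\frac{q(1-|\zeta|^2)}{1-q^2|\zeta|^2}\geq\frac{q(1-|\zeta|^2)}{1-q^4}.
\]
Comparing areas gives $\sum r_\zeta^2\leq1-q^2$. So the total contribution is at most $q^{-2}(1-q^4)^2(1-q^2)=O(\eps^3)$.

For a cusp, $U'$ is the preimage of $\{y>m\}$ under an element of $\mathrm{SL}_2(\bR)$ with bottom row $(c,d)$. It is a disc of Euclidean diameter $1/(c^2m)$ in the strip $0<y<m$. Comparing areas gives $\sum c^{-4}\leq4m^3/\pi$, the sum being over lifts modulo $z\mapsto z+1$. The corresponding copy of $e_0$ is $O(|cz+d|^{-4})$. We compute the Fourier coefficient on the line $y=1$. Since $\int_\bR|c(x+i)+d|^{-4}dx=\frac\pi2c^{-4}$, the total contribution is $O(m^3)$.
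\end{proof}

Take $\phi=\Theta_\alpha+\Theta_\ba$. By the lemma, $a_{\alpha,0}$ and $a_{\ba,0}$ are $1+O(\eps^3)$, and $\|\phi\|^2=a_{\alpha,0}+a_{\ba,0}=2+O(\eps^3)$. In Lemma \ref{expand}, the terms $(\alpha,0)$ and $(\ba,0)$ add up to $2e^{-\eps}+O(\eps^3)$. We have $\tau_{\beta,k}\leq b_{\beta,k}$ for all $\beta$ and $k$, because $\nu>1$. By \eqref{bessel} and Proposition \ref{modes}, the sum of all the other terms has modulus at most
\[
\|\phi\|^2-b_{\alpha,0}\big(|a_{\alpha,0}|^2+|a_{\ba,0}|^2\big)=O(\eps^3).
\]
Therefore $\lambda\geq e^{-\eps}-O(\eps^3)$, and \eqref{lambda} completes the proof. \qed

\section{Packing two discs on the boundary}

Fix $\alpha\in\cA$. Let $L$ be the total boundary length of the images of $U_\alpha$ and $U_\ba$ in $\Sigma$, and define an integer $n$ as follows:
\[
(L,n)=\begin{cases}\big(4\pi/\sinh\ell,\ \tfrac12|\chi|+1\big)&\text{for an orthogeodesic,}\\[2pt]
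\big(2/m,\ \tfrac12|\chi|\big)&\text{for a cusp.}\end{cases}
\]
The next inequality is a form of the classical packing bounds \cite{Bo,Bav,Mi}. We give the proof because we need to know when it is almost an equality.

\begin{lemma}\label{pack}
We have $L\leq12n$.
\end{lemma}
\begin{proof}
Let $\Sigma'$ be the union of the components of $\Sigma$ containing the two images. Decompose $\Sigma'$ into the two Voronoi cells of these sets. The cells are finite-sided open discs, or punctured discs in the cusp case. Let $n_0$ and $n_1$ be the numbers of vertices and of edges, where edges may run into cusps. Then $\chi(\Sigma')$ equals $n_0-n_1+2$, respectively $n_0-n_1$. Together with $3n_0\leq2n_1$, this shows that the number $2n_1$ of sides of the cells is at most $12n$. If equality holds, then $\Sigma'=\Sigma$, all edges are compact, and there are $4n$ vertices, all trivalent.

Lift a side to a disc $D$. It belongs to the cell of some $U=\iota_D(E)$ and separates it from that of $U'=\iota_D(E')$. Let $\ell'\geq0$ be the distance between $P_E$ and $P_{E'}$, so that $\cosh\ell'$ is the inversive distance between $U$ and $U'$. Parametrize the side by the signed angle $\theta\in[\theta_1,\theta_2]\subset[-\frac\pi2,\frac\pi2]$ between its normal and the geodesic coming from the center of $U$. Put $\vartheta=\theta_2-\theta_1$, and let $w$ be the length of the radial projection of the side to $\partial U$. We claim that
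\begin{align}\label{side}
w\leq\frac{\sin\theta_2-\sin\theta_1}{\cosh(\ell'/2)}\leq2\sin\frac\vartheta2\leq1+\frac{\sqrt3}2\Big(\vartheta-\frac\pi3\Big),&&\sum_{\text{sides}}\vartheta\leq4\pi n .
\end{align}
The second inequality is elementary and the third follows from concavity. It remains to check the first and the last.

For an orthogeodesic, let $2\delta$ be the distance between the centers of $U$ and $U'$. Then $\cosh\ell'=(\cosh2\delta-\cosh^2R)/\sinh^2R$, that is, $\sinh\delta=\sinh R\cosh(\ell'/2)$. The angle $\xi$ at the center of $U$, measured from the perpendicular to the side, satisfies $\sin\theta=\cosh\delta\sin\xi$. Hence
\[
\frac{d\xi}{d(\sin\theta)}=(\cosh^2\delta-\sin^2\theta)^{-1/2}\leq\frac1{\sinh\delta},
\]
which gives the bound on $w=(\xi_2-\xi_1)\sinh R$. The triangle spanned by the side and the center has area $\vartheta-(\xi_2-\xi_1)$. Summing, $\sum\vartheta=2\pi|\chi(\Sigma')|+4\pi\leq4\pi n$.

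For a cusp, with $U=\{y>m\}$, the side lies on a half-circle of radius $m/\cosh(\ell'/2)$. So the first inequality is an equality. The region above the side has area $\vartheta$, and $\sum\vartheta=2\pi|\chi(\Sigma')|\leq4\pi n$.

Finally, add fictitious sides with $w=\vartheta=0$ until there are $12n$ sides, and sum \eqref{side}.
\end{proof}

\begin{prop}\label{gap}
Consider a sequence of pairs $(X,\alpha)$ with $n\to\infty$ and $12n-L\to0$. Then eventually $X$ is a one-edge manifold made of $n$ pieces. It is tetrahedral if $\alpha$ is an orthogeodesic and octahedral if $\alpha$ is a cusp.
\end{prop}
\begin{proof}
The defect in each of the inequalities for a single side in \eqref{side} is at most $12n-L$. Thus $\vartheta\to\pi/3$ uniformly over all $12n$ sides, and eventually no side is fictitious. Moreover $\ell'\to0$, $\theta_1\to-\pi/6$ and $\theta_2\to\pi/6$, again uniformly. For an orthogeodesic, the distance from the center of $U$ to the point $\theta$ of a side has hyperbolic sine $\sinh\delta/\cos\theta$. For a cusp, this point has height $m\cos\theta/\cosh(\ell'/2)$. In both cases, eventually every point of $\Sigma'=\Sigma$ is within distance $1$ of the images of $U_\alpha$ and $U_\ba$.

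Let $\beta=(E,E')$ be the pair attached to a side. Since $\ell'$ is small or zero, $U_\beta$ contains a hyperbolic disc of radius $2$. It must then meet a lift of $U_\alpha$ or $U_\ba$, so $\beta\in\{\alpha,\ba\}$. Call two components of $\Omega$ \emph{adjacent} if they form a pair of class $\alpha$ or $\ba$. We have shown that each Voronoi vertex in $D$ determines three components adjacent to $D$ and to each other.

It follows that the dual of the Voronoi decomposition tiles every plane $P_D$ by congruent equilateral triangles, which are ideal in the cusp case. There are $4n$ triangles in $\Sigma$. For an orthogeodesic their $12n$ angles add up to $4\pi$, so each equals $\pi/(3n)$. Conversely, three mutually adjacent components which are adjacent to $D$ give a triangle of this regular tiling.

The planes of four mutually adjacent components are pairwise at distance $\ell$, respectively pairwise asymptotic. This determines their Gram matrix. They are therefore the truncation planes of a regular truncated tetrahedron of dihedral angle $\pi/(3n)$, respectively of a regular ideal octahedron. Call such a polyhedron a \emph{block}. Its four truncation triangles are tiles. Passing to a neighboring tile replaces the block by its mirror image in one of its four other faces. So the set of blocks is closed under these reflections.

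By Poincar\'e's polyhedron theorem, the iterated reflections of one block tile a convex set $K'$ bounded by some of the planes $P_D$. The points of $K'$ lie at bounded distance from $\partial K'$, so $K'$ contains no half-space. Thus no plane $P_D$ is omitted, $K'=\widetilde K$, and all blocks occur. The tiling is therefore $\Gamma$-invariant. It descends to a decomposition of $K$ with $4n$ truncation triangles, hence into $n$ blocks. All their internal edges, respectively all their ideal vertices, project to the orthogeodesic or cusp $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Theorem \ref{geom}, $1/c(X)\leq2/\eps+42$. If $\eps$ is realized by an orthogeodesic, which is always so in the absence of cusps of rank $1$, then Lemma \ref{pack} gives
\[
\frac2\eps=\frac1\ell\leq\coth\ell\leq1+\frac1{\sinh\ell}\leq1+\frac3\pi\Big(\frac{|\chi|}2+1\Big)<\frac3{2\pi}|\chi|+2 .
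\]
If $\eps$ is realized by a cusp, the same lemma gives $2/\eps=1/(\pi m)\leq3|\chi|/\pi$. \qed

\section{Proof of Theorem \ref{sharp}}

Let $Y_n$ be a one-edge manifold made of $n$ pieces. In the tetrahedral case, the edge is an orthogeodesic whose length $\ell_n$ satisfies
\[
\cosh\ell_n=\frac{\cos\frac\pi{3n}}{2\cos\frac\pi{3n}-1}.
\]
By Lemma \ref{pack}, $2\arcsinh\frac\pi{3n}\leq\eps(Y_n)\leq2\ell_n$. Hence $\eps(Y_n)=\frac{2\pi}{3n}+O(n^{-3})$.

In the octahedral case, the section of the cusp is a closed chain of $6n$ squares, so $m=1/(6n)$. By Lemma \ref{pack}, every orthogeodesic of a manifold with $\chi=-2n$ satisfies
\begin{equation}\label{long}
2\ell\geq2\arcsinh\frac\pi{3n+3}=\frac{2\pi}{3n}+O(n^{-2}).
\end{equation}
So $\eps(Y_n)=\frac\pi{3n}$ for large $n$. Theorem \ref{geom} now gives both asymptotic formulas.

Suppose that one of the two assertions about minimizers fails for infinitely many $n$. Then there are competitors $X_n$, which are not one-edge manifolds of the given type, with $c(X_n)\leq c(Y_n)$ for suitable $Y_n$ of that type. The first inequality in Theorem \ref{geom} gives $\eps(X_n)=O(1/n)$. The asymptotic formula then gives
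\[
\eps(X_n)\leq\eps(Y_n)+O(n^{-3}).
\]
Let $\alpha$ realize $\eps(X_n)$. In the tetrahedral case it is an orthogeodesic, and $L=4\pi/\sinh(\eps(X_n)/2)$. In the octahedral case it is eventually a cusp, by \eqref{long}, and $L=4\pi/\eps(X_n)$. In both cases $L\geq12n-O(1/n)$. By Lemma \ref{pack} and Proposition \ref{gap}, $X_n$ is eventually a one-edge manifold of the given type, a contradiction. \qed

\begin{remark}
By Proposition \ref{hess}, $\lambda$ is an eigenvalue of the derivative of the skinning map at $g_\geod$, so it is a lower bound for the Teichm\"uller norm of this derivative. Thus McMullen's contraction constant for a closed boundary of genus $n$ is at least $e^{-2\pi/(3n)}-O(n^{-3})$. In particular, no contraction constant smaller than $1$ works for all genera.
\end{remark}

\end{document}
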